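\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\yb}{\overline{y}}
\newcommand{\vh}{\widehat{v}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\Sh}{\widehat{\Sigma}}

\title{\textbf{Inference for constrained domain means on the whole constraint cone, with any number of ordered domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Oliva, Meyer and Opsomer stated that their shape-constrained estimator of a survey domain mean, studentized according to the pooling that the sample selects, is asymptotically normal when the number of domains is fixed. We show that this fails near the boundary of the constraint cone, where the Wald interval has worst-case coverage zero for every critical value. Valid inference is obtained by selecting the pooling under the hypothesized value of the mean. For a partial order of width $w$ and independently sampled domains, the square of the resulting statistic is dominated by a chi-square variable with $2w$ degrees of freedom, up to a remainder that does not depend on the number of domains. There is no bias term, and domains may have small or empty samples. For monotone means the bound is attained, and the best constant 95\% critical value is $2.45$. Under Poisson sampling, the length of the confidence set adapts to the best pooling without a logarithmic loss. A second sharp bound covers all constraint matrices and correlated designs when the number of domains is fixed.
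\end{abstract}

\section{Introduction}

Large surveys are often asked for estimates in more domains than their samples can support. When the domain means are known to respect an ordering, precision can be recovered by pooling domains whose direct estimates violate it. Wu, Meyer and Opsomer (2016) developed this approach for monotone means. Oliva, Meyer and Opsomer (2018) extended it to constraints $A\theta\ge0$ with an irreducible matrix $A$.

The main result of the latter paper, its Theorem 3, concerns the constrained estimator $\tilde\theta_d$ of the population mean $\yb_d$ of domain $d$. Let $\Vh_J$ be the linearization variance estimator that treats the selected set $J$ of constraints as fixed. The theorem asserts that, if the number of domains is fixed and the limiting means satisfy $A\mu\ge0$, then
\begin{equation}\label{eq:old}
T_d=\Vh_J^{-1/2}(\tilde\theta_d-\yb_d)\ \overset{\mathcal L}{\longrightarrow}\ \mathcal N(B,1),\qquad B=O(\sqrt{n/N}),
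\end{equation}
with $B=0$ when $A\mu>0$. When $A\mu>0$, however, no pooling takes place in the limit. The constraints matter when some of them nearly bind, or when the domains are many and small. We show that Equation \ref{eq:old} is false in the first situation, and its assumptions exclude the second.

This paper gives a replacement that covers both. As in Wilson's interval for a proportion, the statistic is computed under the hypothesis being tested, so the pooling is selected with $\theta_d$ held at its hypothesized value. Our main result is that the effect of this selection is controlled by the \textsl{width} of the partial order, however many domains are pooled. The width is $1$ for monotone means and $\min(D_1,D_2)$ for a doubly monotone $D_1\times D_2$ table.

In later survey work, Xu, Meyer and Opsomer (2021) proposed a mixture variance estimator, and Liao, Meyer and Xu (2024) treated small and empty domains. We know of no uniform coverage guarantee for those intervals. Non-normal limits on a boundary are classical (Geyer, 1994; Andrews, 1999). Uniformly valid procedures include those of Ketz (2018) and Fry (2026), which start from an asymptotically normal unconstrained estimator, and the interval of Cox (2024) for a single inequality. Al Mohamad et al.\ (2020) and Cox and Shi (2023) condition on the active constraints and spend a degree of freedom on each independent one. Our Theorem \ref{th:general} adapts their argument, while Theorem \ref{th:main} removes the dependence on the number of active constraints.

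For monotone functions, Banerjee and Wellner (2001, 2005) used fits restricted by the null hypothesis to build likelihood ratio and score statistics, and Deng, Han and Zhang (2021) studentized by the size of a pooled block. Their limits are pointwise and depend on local smoothness. In Gaussian regression, uniformly valid adaptive procedures are given by D\"umbgen (2003) and Kwon and Kwon (2020), with logarithmic factors, and by Cai, Low and Xia (2013), without them, for one covariate. Our proof uses two known ideas: the Rayleigh limit of a random walk conditioned to stay positive (Iglehart, 1974), and the link between optimal upper sets and network flows (Picard, 1976). The new step is a choice of flow that reduces any partial order to at most $w$ such walks on each side of $d$.

Section 2 defines the statistics. Section 3 gives the assumptions and the coverage results, Section 4 bounds the length of the confidence set, and Section 5 lists what remains open. All proofs are in the Appendix.

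\section{Constrained inference for domain means}

\subsection{Notation and preliminaries}

A population of $N$ units is divided into $D$ domains, with sizes $N_i$ and means $\yb_i$. A sample of (expected) size $n$ is drawn with inclusion probabilities $\pi_k$. Its part in domain $i$ is $s_i$, of size $n_i$. Let $\Nh_i=\sum_{k\in s_i}1/\pi_k$, and let $\tilde y_i=\Nh_i^{-1}\sum_{k\in s_i}y_k/\pi_k$ be the H\'ajek estimator. The constrained estimator $\tilde\theta$ minimizes
\begin{equation}\label{eq:ls}
\sum_{i=1}^D\Nh_i(\tilde y_i-\theta_i)^2\quad\text{subject to}\quad A\theta\ge0,
\end{equation}
where domains with empty samples contribute zero. For a vector $z$ and a set $I$ of domains, write $z(I)=\sum_{i\in I}z_i$.

For order constraints, $i\prec j$ means that $\theta_i\le\theta_j$ is imposed. A set is an \textsl{upper set} if it contains $j$ whenever it contains some $i\prec j$. Lower sets are defined symmetrically. The \textsl{width} of a set is the largest number of pairwise incomparable elements in it. A set of width $w$ can be partitioned into $w$ chains (Dilworth, 1950).

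Throughout, $Z$ is standard normal and $\chi_\nu$ is an independent chi variable with $\nu$ degrees of freedom, with $\chi_0=0$. Let $c_{\nu,\alpha}$ be the $1-\alpha$ quantile of $\chi_\nu$, and let
\[
q_\alpha(v,V,\nu)=\text{the $1-\alpha$ quantile of }\ |\sqrt v\,Z+\sqrt V\chi_\nu| .
\]
We often use the fact that $|\sqrt v\,Z+b|$ increases stochastically with $|b|$. Also,
\begin{equation}\label{eq:q}
q_\alpha(v,V,\nu)\le c_{\nu,\alpha}\sqrt{v+V}\qquad(\nu\ge1).
\end{equation}
To see this, take independent standard normal vectors $X,X'$ in $\mathbb R^\nu$ and project $\sqrt vX+\sqrt VX'$ on the direction of $X'$.

\subsection{Proposed statistic for partial orders}

Fix a domain $d$ and a hypothesized value $x$ of its mean. Let $\tilde\theta^x$ solve Equation \ref{eq:ls} with the added restriction $\theta_d=x$. The domains pooled with $d$ are
\[
P=\{i:\tilde\theta_i^x=x\},\qquad P_-=\{i\in P:i\prec d\},\qquad P_+=\{i\in P:i\succ d\}.
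\]
For a scaling constant $\lambda>0$, put
\[
a_k=\lambda(y_k-x)/\pi_k,\qquad z_i=\sum_{k\in s_i}a_k=\lambda\Nh_i(\tilde y_i-x),
\]
and let $\vh_i$ estimate the variance of $z_i$. The proposed statistic is
\[
S_d(x)=\frac{z(P)}{\vh(P)^{1/2}}=\frac{\tilde y_P-x}{\vh(P)^{1/2}/(\lambda\Nh(P))},
\]
where $\tilde y_P$ is the H\'ajek mean of the pooled domains. Like $T_d$, it is a pooled mean studentized by its linearization standard error. Here both the pooling and the residuals are computed under $\theta_d=x$.

To allow for pools with very few sampled units, fix a variance floor $u\ge1$ and define the confidence set
\begin{equation}\label{eq:set}
\mathcal C_\alpha=\{x:|z(P)|\le q_\alpha(\vh_d,\Vh,2w)\},\qquad \Vh=\max\{\vh(P_-),\ \vh(P_+),\ u-\vh_d\}.
\end{equation}
Here $w\ge1$ is a bound on the widths of $\{i:i\prec d\}$ and $\{i:i\succ d\}$.

\subsection{General constraint matrices}\label{sec:gen}

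For an arbitrary $m\times D$ matrix $A$ and an arbitrary design, let $\Sh$ estimate the covariance matrix of $\tilde y$. Minimize $(\tilde y-\theta)^\top\Sh^{-1}(\tilde y-\theta)$ subject to $A\theta\ge0$ and $\theta_d=x$, and let $J$ be the set of all rows of $A$ active at the solution. Let $\tilde\theta_J$ minimize the same criterion subject only to $A_J\theta=0$. Its $d$th entry has the form $\tilde\theta_{d,J}=b^\top\tilde y$, and in this setting we take $\Vh_J=b^\top\Sh b$. Define
\[
S_d^A(x)=\Vh_J^{-1/2}(\tilde\theta_{d,J}-x),\qquad a^2=\Vh_J/\Sh_{dd},
\]
with $S^A_d(x)=0$ if $\Vh_J=0$. Finally, let $r$ be the rank of $A_J$ after its $d$th column is deleted.

\section{Properties of the statistics}

\subsection{Assumptions}

The assumptions for partial orders refer to the true value $x=\yb_d$. Write $m_i=\E z_i$ and $v_i=\var(z_i)$, and let $L$ be a constant.

\begin{itemize}
\item[B1.] The pairs $(z_i,\vh_i)$ are independent. Moreover $m_d=0$, $m_i\le0$ for $i\prec d$, and $m_i\ge0$ for $i\succ d$.
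\item[B2.] $\vh_i\ge0$, $\var(\vh_i)\le L\,\E\vh_i$, and $\E\vh_i\ge v_i$, with $\E\vh_d=v_d$.
\item[B3.] $\E(z_i-m_i)^4\le L(v_i+v_i^2)$, and $z_i-m_i$ can be coupled with a $\mathcal N(0,v_i)$ variable so that their mean squared difference is at most $L\sqrt{v_i}$.
\end{itemize}

Since $m_i=\lambda N_i(\yb_i-\yb_d)$, the sign conditions say that the population satisfies the order relations that involve $d$. The other constraints may be wrong. Lemma \ref{lem:designs} shows that the rest of B1--B3 holds, with an absolute constant $L$, for the following designs whenever $\lambda$ is chosen so that all $|a_k|\le1$.
\begin{itemize}
\item \textbf{Poisson sampling} with arbitrary $\pi_k$, and $\vh_i=\sum_{k\in s_i}(1-\pi_k)a_k^2$.
\item \textbf{Simple random sampling}, either unstratified or with strata that are unions of domains. Here we condition on the $n_i$ and use $\vh_i=\frac{N_i-n_i}{N_i-1}\sum_{k\in s_i}a_k^2$, read as zero if $N_i=1$.
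\end{itemize}
Nothing is assumed about $D$, the domain sample sizes or the sampling fraction.

For general matrices and designs we use only a central limit theorem and a consistent covariance estimator, as in the asymptotic framework of Oliva, Meyer and Opsomer (2018).
\begin{itemize}
\item[C1.] $D$ and $A$ are fixed, $\sqrt n(\tilde y-\yb)\to\mathcal N(0,\Sigma)$ in law, and $n\Sh\to\Sigma$ in probability, with $\Sigma$ positive definite.
\end{itemize}
The vector $\yb$ may vary arbitrarily with $N$.

\subsection{Main results}

The published argument for Equation \ref{eq:old} multiplies asymptotically normal terms by indicators of the selected set $J$ and treats the sum as normal. But the indicators are not independent of those terms. The first theorem shows that no change of bias term or critical value repairs the conclusion.

\begin{theorem}\label{th:fail}
For every sampling fraction $f\in(0,1)$, there are bounded populations with $\mu=0$ and $\yb-\mu=O(N^{-1/2})$, sampled by stratified simple random sampling, for which the following hold under monotone constraints.
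\begin{enumerate}[(i)]
\item With $D=2$, $\Pr(T_2\le t)\to\{\Phi(t)+\Phi(t)^2\}/2$. This limit is not $\mathcal N(B,1)$ for any $B$.
\item Given $c<\infty$ and $\epsilon>0$, one can have $D=3$, $\yb_1<\yb_2<\yb_3$ and $\limsup\Pr(|T_2|\le c)\le\epsilon$.
\end{enumerate}
\end{theorem}

These examples satisfy Assumptions A1--A5 of that paper. Its Assumption A6 holds for the estimated domain totals, which are the only random inputs of the estimator. The next theorem is our main result.

\begin{theorem}\label{th:main}
Consider any partial order on any number of domains, and any $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item Suppose that B1 holds and the $z_i$ are normal with positive variances. Then, conditionally on $P$, $|z(P)|$ is stochastically no larger than $|\sqrt{v_d}\,Z+\sqrt V\chi_{2w}|$, where $V=\max\{v(P_-),v(P_+)\}$.
\item Under B1--B3 there is a constant $C$, depending only on $L$, such that
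\[
\Pr(\yb_d\notin\mathcal C_\alpha)\le\alpha+Cw\,u^{-1/45}.
\]
\end{enumerate}
\end{theorem}

By Equation \ref{eq:q}, part (ii) gives the following replacement for Equation \ref{eq:old}. For all $t>0$ and $u\ge1$,
\begin{equation}\label{eq:new}
\Pr\big(|S_d(\yb_d)|>t,\ \vh(P)\ge u\big)\le\Pr(\chi_{2w}>t)+Cw\,u^{-1/45}.
\end{equation}
For monotone means the leading term is $e^{-t^2/2}$. For fixed $w$, the remainder vanishes if $u\to\infty$, however slowly. Thus only the pool needs a large sample, and domain $d$ itself may have none.

The critical value in Equation \ref{eq:set} also adapts to the pooling. Take $w=1$ and $\alpha=0.05$, with the floor inactive. The critical value for $|S_d|$ is then $1.96$ when $d$ is not pooled. It approaches $1.73$ for a large pool with equal variance on both sides of $d$, and it never exceeds $2.45$.

\begin{theorem}\label{th:general}
Assume C1, with $A$ not necessarily irreducible. Let $\delta$ be the upper limit of $\sqrt n$ times the distance, in the metric $\Sigma^{-1}$, from $\yb$ to $\{\theta:A\theta\ge0,\ \theta_d=\yb_d\}$. If $\delta<\infty$, then
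\[
\limsup\Pr\big(|S_d^A(\yb_d)|>q_\alpha(a^2,1-a^2,r)\big)\le\Phi(\Phi^{-1}(\alpha)+\delta).
\]
In particular, the bound is $\alpha$ along every sequence of populations with $A\yb\ge0$.
\end{theorem}

Suppose only that $A\mu\ge0$ and $\yb-\mu=O(N^{-1/2})$, and that the set in the theorem is nonempty. Then $\delta=O(\limsup\sqrt{n/N})$ by Hoffman's bound, stated in the Appendix. If $A\mu>0$, then with probability tending to one $J=\emptyset$, $S^A_d(\yb_d)=T_d$, and the critical value is the normal one. So the usual inference is recovered in the case where Equation \ref{eq:old} is correct.

The change of weights in Section \ref{sec:gen} is needed when correlation is unrestricted. Take two domains of equal size with means $-1<0$, and errors $\xi$ and $-\xi+\epsilon\xi'$, where $\xi,\xi'$ are independent standard normal. With equal weights, $d=2$ and $x=0$, they are pooled whenever $\xi>1$. The standardized pooled mean is then $\xi'-1/\epsilon$, which diverges as $\epsilon\to0$.

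\begin{theorem}\label{th:sharp}
\begin{enumerate}[(i)]
\item There are monotone populations and designs satisfying B1--B3, with fixed $L$ and $\vh_d\to\infty$, for which $S_d(\yb_d)\to\chi_2$ in law. For each $w$ there are such examples of width $w$ in which $S_d(\yb_d)$ has a limit $S^{(w)}$, and $(S^{(w)})^2/w\to4/\pi$ in probability as $w\to\infty$.
\item For every $D\ge2$ and $a\in(0,1)$, there are examples satisfying C1 and $A\yb\ge0$, with this limiting value of $a$ and with $r=D-1$, in which the limit law of $S^A_d(\yb_d)$ is arbitrarily close to that of $aZ+\sqrt{1-a^2}\,\chi_r$.
\end{enumerate}
\end{theorem}

Hence $2.45$ is the best constant 95\% critical value for monotone means, while $1.96$ has worst-case limiting coverage $85.4\%$. The degrees of freedom in Equation \ref{eq:new} must grow linearly in $w$.

\section{Performance of the confidence set}

The direct interval is also valid in large domains, so the reason to use the constraints is a gain in length. For $\delta\ge0$ define
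\[
M_\delta=\lambda\min\Big\{\sum_{i\succeq d:\ \yb_i\le\yb_d+\delta}N_i,\ \ \sum_{i\preceq d:\ \yb_i\ge\yb_d-\delta}N_i\Big\}.
\]
When $\pi_k\equiv\lambda$, this is the expected sample size that an oracle could pool on each side of $d$ with bias at most $\delta$.

\begin{theorem}\label{th:length}
Consider Poisson sampling with $\pi_k\ge\lambda$ and $y_k\in[0,1]$. Suppose that $\yb$ respects a partial order of width at most $w$. For every $\delta\ge0$ with $M_\delta\ge u$, the Lebesgue measure of the confidence set satisfies
\[
\E\,\big|\mathcal C_\alpha\cap[0,1]\big|\le2\delta+\frac{10\,c_{2w,\alpha}+12\sqrt w}{\sqrt{M_\delta}} .
\]
\end{theorem}

For example, take $\pi_k\equiv\lambda$ and $D\ge n^{1/3}$ monotone domains of equal size, with consecutive means at most $1/D$ apart. For a central domain and slowly growing $u$, the bound is $O(n^{-1/3})$ however large $D$ is. The direct standard error has order $(D/n)^{1/2}$.

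For comparison, consider independent observations $\mathcal N(\yb_i,1/(\lambda N_i))$, and let $\omega=\inf_\delta(\delta+M_\delta^{-1/2})$. The usual two-point argument, as in Cai, Low and Xia (2013), gives a lower bound. At $\delta=\omega/2$ we have $\delta\sqrt{M_\delta}\le1$. Suppose, by symmetry, that the first sum attains the minimum in $M_\delta$. For $0<t<\delta$, replace $\yb_i$ by $\max(\yb_i,\yb_d+t)$ for all $i\succeq d$. This preserves the order and moves the mean by a Mahalanobis distance of at most $1$. Every confidence set valid on the cone therefore contains $\yb_d+t$ with probability at least $\Phi(\Phi^{-1}(1-\alpha)-1)$, and its expected length is at least $\omega/2$ times this number. Apart from the restriction $M_\delta\ge u$, Theorem \ref{th:length} matches this Gaussian benchmark at every mean vector, within a factor $O(\sqrt w)$.

\section{Conclusions}

The normal limit in Equation \ref{eq:old} does not hold on the whole cone. Once the pooling is selected under the null hypothesis, a sharp stochastic bound takes its place. For partial orders of bounded width, that bound is free of the number of domains.

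Several questions remain. Theorem \ref{th:main} needs independence across domains, possibly after conditioning. Designs whose strata or clusters cut across domains are covered only by Theorem \ref{th:general}, with $D$ fixed. The set $\mathcal C_\alpha$ need not be an interval. Its convex hull has the same coverage guarantee, but Theorem \ref{th:length} bounds only the measure of the set. For $w\ge2$ we have found the order of the best critical value and not its exact value. Finally, we have not optimized the exponent $1/45$ or the constants, so the remainder is not a practical guide to choosing $u$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Al Mohamad, D., van Zwet, E. W., Cator, E. and Goeman, J. J. (2020). Adaptive critical value for constrained likelihood ratio testing. \emph{Biometrika} 107.

Andrews, D. W. K. (1999). Estimation when a parameter is on a boundary. \emph{Econometrica} 67.

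Banerjee, M. and Wellner, J. A. (2001). Likelihood ratio tests for monotone functions. \emph{Ann. Statist.} 29.

Banerjee, M. and Wellner, J. A. (2005). Score statistics for current status data: comparisons with likelihood ratio and Wald statistics. \emph{Int. J. Biostat.} 1.

Cai, T. T., Low, M. G. and Xia, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. \emph{Ann. Statist.} 41.

Cox, G. F. (2024). A simple and adaptive confidence interval when nuisance parameters satisfy an inequality. arXiv:2409.09962.

Cox, G. and Shi, X. (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. \emph{Rev. Econ. Stud.} 90.

Deng, H., Han, Q. and Zhang, C.-H. (2021). Confidence intervals for multiple isotonic regression and other monotone models. \emph{Ann. Statist.} 49.

Dilworth, R. P. (1950). A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51.

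D\"umbgen, L. (2003). Optimal confidence bands for shape-restricted curves. \emph{Bernoulli} 9.

Fry, J. (2026). Uniformly valid inference under interactive and high-dimensional constraints. arXiv:2608.22002.

Geyer, C. J. (1994). On the asymptotics of constrained M-estimation. \emph{Ann. Statist.} 22.

H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49.

Iglehart, D. L. (1974). Functional central limit theorems for random walks conditioned to stay positive. \emph{Ann. Probab.} 2.

Ketz, P. (2018). Subvector inference when the true parameter vector may be near or at the boundary. \emph{J. Econometrics} 207.

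Kwon, K. and Kwon, S. (2020). Adaptive inference in multivariate nonparametric regression models under monotonicity. arXiv:2011.14219.

Liao, X., Meyer, M. C. and Xu, X. (2024). Design-based estimation of small and empty domains in survey data analysis using order constraints. \emph{Survey Methodology} 50.

Oliva, C., Meyer, M. C. and Opsomer, J. D. (2018). Estimation and inference of domain means subject to shape constraints. arXiv:1804.09285. A revised version appeared in \emph{Survey Methodology} 46 (2020); our numbering refers to the arXiv text.

Picard, J.-C. (1976). Maximal closure of a graph and applications to combinatorial problems. \emph{Management Sci.} 22.

Sakhanenko, A. I. (1985). Estimates in an invariance principle. \emph{Trudy Inst. Mat. (Novosibirsk)} 5.

Shao, Q.-M. (1995). Strong approximation theorems for independent random variables and their applications. \emph{J. Multivariate Anal.} 52.

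Wu, J., Meyer, M. C. and Opsomer, J. D. (2016). Survey estimation of domain means that respect natural orderings. \emph{Canad. J. Statist.} 44.

Xu, X., Meyer, M. C. and Opsomer, J. D. (2021). Improved variance estimation for inequality-constrained domain mean estimators using survey data. \emph{J. Statist. Plann. Inference} 215.
\par}

\appendix
\section{Appendix}

We prove five lemmas and then the theorems. Three published results are used.
\begin{itemize}
\item \textsl{Sakhanenko's inequality} (Sakhanenko, 1985; see also Shao, 1995). Independent centered variables $\xi_i$ with finite fourth moments can be coupled with independent centered normal variables $g_i$ of the same variances so that $\E\max_l|\sum_{i\le l}(\xi_i-g_i)|^4\le C_0\sum_i\E\xi_i^4$, with $C_0$ absolute.
\item \textsl{Hoeffding's comparison} (1963, Theorem 4). A continuous convex function of a sample sum has no larger expectation under sampling without replacement than under sampling with replacement.
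\item \textsl{Hoffman's bound} (1952). The distance from a point to a nonempty polyhedron is at most a constant times its largest constraint violation. The constant depends only on the coefficient matrix and the norm.
\end{itemize}

\begin{lemma}\label{lem:upper}
The set $U^1=\{i:\tilde\theta^x_i\ge x\}$ maximizes $z(U)$ over upper sets containing $d$. The set $U^0=\{i:\tilde\theta^x_i>x\}$ maximizes $z(U)$ over upper sets not containing $d$. Thus $P=U^1\setminus U^0$, and $z(P)$ is the difference of the two maxima.
\end{lemma}
\begin{proof}
Let $U'$ be either set, and let $U$ be a competitor. Neither $U\setminus U'$ nor $U'\setminus U$ contains $d$. Raising $\tilde\theta^x$ by a small constant on $U\setminus U'$ preserves feasibility, so $\sum_{U\setminus U'}\Nh_i(\tilde y_i-\tilde\theta_i^x)\le0$. Since $\tilde\theta^x_i\le x$ on that set, $z(U\setminus U')\le0$. Lowering $\tilde\theta^x$ on $U'\setminus U$ gives $z(U'\setminus U)\ge0$ in the same way.
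\end{proof}

For $\nu\ge1$ and $V>0$, let $\mathcal R(\nu,V)$ be the class of functions on $(0,\infty)$ of the form $t^{\nu-1}e^{-t^2/2V}h(t)$, with $h\ge0$ nonincreasing. Write $F\in\mathcal R(\nu,V)$ if the positive random variable $F$ has such a density. The class is closed under sums and mixtures of functions, and it grows with $\nu$ and $V$. By the monotone likelihood ratio, any $F\in\mathcal R(\nu,V)$ is stochastically no larger than $\sqrt V\chi_\nu$.

\begin{lemma}\label{lem:class}
\begin{enumerate}[(i)]
\item If $F_1\in\mathcal R(\nu_1,V_1)$ and $F_2\in\mathcal R(\nu_2,V_2)$ are independent, then $F_1+F_2\in\mathcal R(\nu_1+\nu_2,V_1+V_2)$.
\item If $F_1,F_2\in\mathcal R(\nu,V)$ are independent, then $|F_1-F_2|\in\mathcal R(\nu,V)$.
\item Let $F_1,\dots,F_p$ be the partial sums of independent normal variables with nonpositive means and positive variances adding up to $V$. Conditionally on all the $F_l$ being positive, $F_p\in\mathcal R(2,V)$.
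\end{enumerate}
\end{lemma}
\begin{proof}
(i) The density of the sum is
\[
t^{\nu_1+\nu_2-1}\int_0^1s^{\nu_1-1}(1-s)^{\nu_2-1}h_1(ts)\,h_2(t-ts)\exp\Big\{-\frac{t^2}2\Big(\frac{s^2}{V_1}+\frac{(1-s)^2}{V_2}\Big)\Big\}ds,
\]
and $s^2/V_1+(1-s)^2/V_2\ge1/(V_1+V_2)$.

(ii) The class is closed under the shift $t\mapsto t+y$ for $y\ge0$, because $(1+y/t)^{\nu-1}e^{-ty/V}h(t+y)$ is nonincreasing in $t$. If $f_1,f_2$ are the two densities, then $|F_1-F_2|$ has density $\E f_1(t+F_2)+\E f_2(t+F_1)$.

(iii) We use induction on $p$. For $p=1$ the density lies in $\mathcal R(1,V)\subset\mathcal R(2,V)$. For the inductive step, convolve $ye^{-y^2/2V}h(y)1_{y>0}$ with the $\mathcal N(0,v)$ density. The result is proportional to
\[
e^{-t^2/2(V+v)}\,\E[Y_+h(Y)],\qquad Y=\kappa t+\sigma Z,\quad\kappa=\frac V{V+v},\quad\sigma^2=\frac{Vv}{V+v}.
\]
For $t>0$,
\[
\frac{\E[Y_+h(Y)]}t=\E(\kappa+\sigma Z/t)_+\cdot\frac{\E[Y_+h(Y)]}{\E Y_+}.
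\]
The first factor is nonincreasing in $t$ by convexity. The second is the mean of $h$ under the density proportional to $y\exp\{-y^2/2\sigma^2+\kappa ty/\sigma^2\}$ on $(0,\infty)$. This law increases stochastically with $t$, so the second factor is also nonincreasing. Hence the convolution, restricted to $(0,\infty)$, lies in $\mathcal R(2,V+v)$. A nonpositive mean in the new step produces a shift of the kind treated in (ii).
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\zeta_1,\dots,\zeta_D$ be independent and have densities. Suppose that $\zeta_d\sim\mathcal N(0,v_d)$, and that each $\zeta_i$ with $i\prec d$ or $i\succ d$ is normal with variance $v_i$. Suppose that the means are nonpositive for $i\prec d$ and nonnegative for $i\succ d$. Let $U^1$ and $U^0$ maximize $\zeta(U)$ over the upper sets that do and do not contain $d$, and let $P=U^1\setminus U^0$. Then, conditionally on $P$, $|\zeta(P)|$ is stochastically no larger than $|\sqrt{v_d}Z+\sqrt V\chi_{2w}|$, where $V=\max\{v(P_-),v(P_+)\}$.
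\end{lemma}
\begin{proof}
\textsl{Step 1: the selection event.} The maximizers are almost surely unique and do not depend on $\zeta_d$. Since $\zeta(U^0\cup U^1)+\zeta(U^0\cap U^1)=\zeta(U^1)+\zeta(U^0)$, we have $U^0\subset U^1$. Two given upper sets $U^0\subset U^1$ with $d\in P$ are the maximizers if and only if both of the following hold:
\begin{enumerate}[(a)]
\item $\zeta(I)\le0$ for every upper set $I$ of $P$ that omits $d$, and $\zeta(I)\ge0$ for every lower set $I$ of $P$ that omits $d$;
\item $\zeta(I)\ge0$ for every lower set $I$ of $U^0$, and $\zeta(I)\le0$ for every upper set $I$ of the complement of $U^1$.
\end{enumerate}
Necessity follows by adding $I$ to, or removing it from, the appropriate maximizer. Sufficiency follows by splitting a competitor into its parts in $U^0$, in $P$ and outside $U^1$. Condition (b) involves only variables outside $P$. It is therefore enough to fix $P$ and condition on (a). The case $P=\{d\}$ is immediate, so assume $P\ne\{d\}$.

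\textsl{Step 2: flows.} Draw an arc $i\to j$ for every pair $i\prec j$ in $P$. A \textsl{flow} is an assignment of nonnegative numbers to the arcs such that outflow minus inflow equals $\zeta_i$ at each $i\ne d$. By Farkas' lemma, a flow exists if and only if $\sum_{i\in P}\zeta_ig_i\le0$ for every isotone $g$ with $g_d=0$. Decomposing $g$ into level sets shows that this is condition (a). For any flow, $\zeta(P\setminus\{d\})$ is the inflow minus the outflow at $d$.

Partition each of $P_-$ and $P_+$ into at most $w$ chains, and append $d$ to every chain. Call an arc \textsl{cheap} if it joins consecutive elements of one of these chains. Give the cheap arcs costs in $(0,1/D)$ and the other arcs costs in $(1,2)$, with all costs linearly independent over the rationals.

A flow of minimum cost exists. Its support contains no undirected cycle, since flow could be pushed either way round such a cycle and one direction would lower the cost. It is unique, since the support of the average of two distinct optimal flows would contain a cycle. Almost surely the support is a spanning tree $\tau$ of $P$, since a component without $d$ would have $\zeta$-sum zero.

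For a fixed spanning tree $\tau$, the balance equations have exactly one real solution supported on $\tau$. Its value on an arc is plus or minus the sum of the $\zeta_i$ over the vertices that this arc separates from $d$. Let $E_\tau$ be the event that all these values are positive. Whether a flow is optimal depends only on its support, because the support determines the feasible directions and the cost is linear. Hence, up to a null set, (a) is the disjoint union of the whole events $E_\tau$, over those trees that occur as optimal supports. Fix such a tree and condition on $E_\tau$.

\textsl{Step 3: the tree near $d$.} Every directed path in $\tau$ is a cheapest directed path between its endpoints, since otherwise flow could be rerouted at lower cost. Each element of $P_-\cup P_+$ is joined to $d$ by a path of cheap arcs with total cost less than $1$. So every directed path of $\tau$ that starts or ends at $d$ uses only cheap arcs. In particular, at most $w$ arcs of $\tau$ enter $d$, and at most $w$ leave it.

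Consider an arc of $\tau$ entering $d$. The vertices that reach $d$ by a directed path of $\tau$ through this arc lie in one chain and form a single path $i_1\to\dots\to i_p\to d$. Any other arc of $\tau$ at $i_l$ points away from $i_l$, because otherwise its tail would also reach $d$. Let $O_l$ be the total flow on these other arcs, and let $F_l$ be the flow on the path arc leaving $i_l$. Then
\[
F_l=F_{l-1}+\zeta_{i_l}-O_l,\qquad F_0=0.
\]
An arc leaving $d$ gives in the same way a path $d\to i_p\to\dots\to i_1$ in $P_+$. The same recursion holds for it, with $-\zeta_{i_l}$ in place of $\zeta_{i_l}$ and with $O_l$ the total flow on the other arcs, which now enter $i_l$.

These paths meet only at $d$. The flows on all other arcs depend only on the $\zeta_i$ off the paths. Condition also on those variables, so that the $O_l$ become nonnegative constants. What remains of $E_\tau$ is that all the $F_l$ are positive on each path. The paths therefore carry independent Gaussian walks with nonpositive drifts, each conditioned to stay positive.

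By Lemma \ref{lem:class}(iii) and (i), the total inflow and the total outflow at $d$ are independent, and each is either identically zero or in $\mathcal R(2w,V)$. By Lemma \ref{lem:class}(ii), $|\zeta(P\setminus\{d\})|$ is stochastically no larger than $\sqrt V\chi_{2w}$. Adding the independent variable $\zeta_d$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $(\xi_l,\tilde v_l)$ be finitely many independent pairs with $\E\xi_l=0$, $\var(\xi_l)=\E\tilde v_l=v_l$ and $\var(\tilde v_l)\le Lv_l$. Suppose that the $\xi_l$ satisfy B3. Put $V_l=u+v_1+\dots+v_l$, where $u\ge1$. Using auxiliary randomization, one can construct independent $g_l\sim\mathcal N(0,v_l)$ such that, with probability at least $1-C_Lu^{-1/20}$,
\[
\Big|\sum_{i\le l}(\xi_i-g_i)\Big|\le V_l^{2/5}\quad\text{and}\quad\Big|\sum_{i\le l}(\tilde v_i-v_i)\Big|\le V_l^{4/5}\qquad\text{for all }l.
\]
\end{lemma}
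\begin{proof}
Comparison with an integral gives $\sum_lv_lV_l^{-1-\gamma}\le u^{-\gamma}/\gamma$ for $\gamma>0$. Call $l$ small if $v_l\le V_l^{1/2}$, and large otherwise.

For the small indices, apply Sakhanenko's inequality to the variables $\xi_l/V_l^{2/5}$. Their fourth moments add up to at most $2L\sum v_lV_l^{-11/10}\le20Lu^{-1/10}$. For the large indices, use the couplings in B3 independently. Since $\sqrt{v_l}\le v_lV_l^{-1/4}$ for these, the variances of $(\xi_l-g_l)/V_l^{2/5}$ add up to at most $L\sum v_lV_l^{-21/20}\le20Lu^{-1/20}$. Finally, the variances of $(\tilde v_l-v_l)/V_l^{4/5}$ add up to at most $2Lu^{-3/5}$.

By the inequalities of Markov and Kolmogorov, with the stated probability all partial sums of $(\xi_l-g_l)/V_l^{2/5}$ and of $(\tilde v_l-v_l)/V_l^{4/5}$ are at most $1/2$ in absolute value. Summation by parts gives the result, since $V_l$ is nondecreasing.
\end{proof}

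\begin{lemma}\label{lem:designs}
Suppose that all $|a_k|\le1$ and that $\yb$ satisfies the order relations involving $d$. Then the two designs of Section 3.1 satisfy B1--B3 with an absolute constant $L$.
\end{lemma}
\begin{proof}
Under Poisson sampling, B1 is clear. The variable $z_i-m_i$ is a sum of independent centered terms bounded by $1$, whose fourth moments add up to at most $v_i$. Its fourth moment is therefore at most $v_i+3v_i^2$, and Sakhanenko's inequality gives a coupling with mean squared difference at most $\sqrt{C_0v_i}$. Also $\E\vh_i=v_i$ and $\var(\vh_i)\le v_i$.

For the second design, given the $n_i$, the $s_i$ are independent simple random samples. Each $m_i$ is a nonnegative multiple of $\yb_i-\yb_d$, which gives B1. Domains with $n_i\in\{0,N_i\}$ have $v_i=\vh_i=0$. For any other domain, let $\overline a$ and $\sigma^2\le1$ be the mean and variance of its $a_k$, and put $\kappa=(N_i-n_i)/(N_i-1)\le1$. Then $v_i=\kappa n_i\sigma^2$ and $\E\vh_i=\kappa n_i(\sigma^2+\overline a^2)$, with $\overline a=0$ for $i=d$. Since $a_k^4\le a_k^2$, we also have $\var(\vh_i)\le\E\vh_i$. This proves B2.

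For B3, let $\xi=\sum_{s_i}(a_k-\overline a)$. Passing to the complementary sample only changes the sign of $\xi$, so assume $n_i\le N_i/2$. Then $n_i\sigma^2\le2v_i$, and Hoeffding's comparison gives $\E\xi^4\le8v_i+12v_i^2$. Following H\'ajek (1960), couple $s_i$ with a Bernoulli sample of rate $n_i/N_i$ by taking initial segments of one random permutation. Let $n'$ be the size of that sample and $\xi'$ its sum of the $a_k-\overline a$. Then
\[
\E(\xi-\xi')^2\le\sigma^2\E|n'-n_i|\le\sigma^2\sqrt{n_i}\le\sqrt{2v_i}.
\]
The variable $\xi'$ is a sum of independent centered terms bounded by $2$, with variance $v'=v_i(1-1/N_i)$. It is coupled with a normal variable as in the Poisson case. Rescaling that variable to variance $v_i$ costs $(\sqrt{v_i}-\sqrt{v'})^2\le v_i/N_i\le\sqrt{v_i}$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}]
Use the domains as strata, with $n_i/N_i\to f$. In domain $i$, let half of the $y_k$ take each of the values $\yb_i\pm\sqrt{f/(1-f)}$. Then the variables $\sqrt{N_i}(\tilde y_i-\yb_i)$ converge to independent standard normal variables $Z_i$. The variance estimator of a pooled set $I$, multiplied by $\sum_{i\in I}N_i$, tends to $1$ in probability. Ties have probability zero in the limit, so the continuous mapping theorem applies to $T_2$.

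(i) Take $N_1=N_2$ and $\yb_1=\yb_2=0$. The limit of $T_2$ is $Z_2$ if $Z_1<Z_2$, and $(Z_1+Z_2)/\sqrt2$ otherwise. The first case contributes $\Phi(t)^2/2$ to the distribution function. The second contributes $\Phi(t)/2$, since $Z_1+Z_2$ and $Z_1-Z_2$ are independent. As $t\to-\infty$, the ratio of their sum to $\Phi(t)$ tends to $1/2$, whereas $\Phi(t-B)/\Phi(t)$ tends to $0$, $1$ or $\infty$.

(ii) Take $N_1=N_3=MN_2$ and $\yb=(-\eta,0,\eta)/\sqrt{N_2}$, for fixed $M$ and $\eta>0$. Then
\[
\sqrt{N_2}\,\tilde y\ \overset{\mathcal L}{\longrightarrow}\ \big(-\eta+Z_1/\sqrt M,\ Z_2,\ \eta+Z_3/\sqrt M\big).
\]
If $Z_2>\eta$, then for all large $M$ exactly domains $2$ and $3$ are pooled. The limit of $T_2$ is then $(Z_2+M\eta+\sqrt MZ_3)/\sqrt{M+1}$, which tends to $+\infty$ with $M$. If $Z_2<-\eta$, it tends to $-\infty$. Choose $\eta$ with $\Pr(|Z_2|\le\eta)<\epsilon/2$, and then choose $M$ large.
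\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (i) follows from Lemmas \ref{lem:upper} and \ref{lem:gauss}. For part (ii) we compare $z$ with a vector to which Lemma \ref{lem:gauss} applies. We give that vector a small extra drift, which keeps its pool from being much larger than $P$. Put
\[
K=u^{1/15},\qquad\epsilon=wu^{-1/30},\qquad s=wu^{-1/45}.
\]
Since $s\ge\epsilon$, we may assume $\epsilon\le1/5$.

\textsl{Step 1: the comparison vector.} Let $\tilde v_i=\vh_iv_i/\E\vh_i$, read as zero if $\E\vh_i=0$. By B2, $\tilde v_i\le\vh_i$, $\tilde v_d=\vh_d$, $\E\tilde v_i=v_i$ and $\var(\tilde v_i)\le Lv_i$. Partition each of $\{i\prec d\}$ and $\{i\succ d\}$ into at most $w$ chains, and list every chain starting from its element nearest to $d$. Apply Lemma \ref{lem:couple}, with $\xi_i=z_i-m_i$ and independent randomizations, to each chain and to $\{d\}$.

If $i$ is the $l$th element of its chain, let $b_i=K(V_l^{2/5}-V_{l-1}^{2/5})\ge0$, where $V_0=u$. Let $e_i$ be $\mathcal N(0,\eta^2)$ variables, independent of each other and of everything else. Take $\eta>0$ so small that $D\eta^2\le1$ and $\Pr(\sum|e_i|>1)\le1/u$. Define
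\[
\zeta_i=e_i+\begin{cases}m_i+g_i-b_i,&i\prec d,\\ g_d,&i=d,\\ m_i+g_i+b_i,&i\succ d,\\ z_i,&\text{otherwise.}\end{cases}
\]
Lemma \ref{lem:gauss} applies to $\zeta$, with variances $v_i^*=v_i+\eta^2$. Denote the objects in that lemma by $U^1_*,U^0_*,P^*,V^*$. Let $\Psi(t;v,V)=\Pr(|\sqrt vZ+\sqrt V\chi_{2w}|\ge t)$, and put
\[
p^*=\Psi(|\zeta(P^*)|;v_d^*,V^*),\qquad\widehat p=\Psi(|z(P)|;\vh_d,\Vh).
\]
Then $\Pr(p^*\le t)\le t$ for all $t\ge0$, and $\yb_d\notin\mathcal C_\alpha$ implies $\widehat p\le\alpha$.

Let $E$ be the event that $\sum|e_i|\le1$ and all the bounds from Lemma \ref{lem:couple} hold. Its complement has probability at most $(2w+1)C_Lu^{-1/20}+1/u$. It is therefore enough to prove that $p^*\le\widehat p+Cs$ on $E$.

\textsl{Step 2: comparing the pools.} Work on $E$, and let $\Delta=\zeta-z$. We have $P_-=U^1\cap\{i\prec d\}$ and $P_+=\{i\succ d\}\setminus U^0$. So $P$ meets every chain in an initial segment, and the same is true of $P^*$. For chain $j$, let $R_j$ and $R_j^*$ be $u$ plus the sums of the $v_i$ over these two segments. Let $R$ be the largest of $u+v_d$ and all the $R_j$ and $R_j^*$.

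Put $I=U^1_*\setminus U^1$. Both $U^1\cup U_*^1$ and $U^1\cap U^1_*$ are upper sets containing $d$, so $z(I)\le0\le\zeta(I)$. The set $I$ contains no $i\succeq d$. Summing over the chains below $d$ gives
\[
0\le\Delta(I)\le1+2wR^{2/5}-K\sum_j\big((R_j^*)^{2/5}-R_j^{2/5}\big)_+ .
\]
The derivative of $t^{2/5}$ is at least $\frac25R^{-3/5}$ on $(0,R]$, so $\sum_j(R_j^*-R_j)_+\le8wR/K$. It follows that
\[
v^*(P_-^*)\le1+v(P_-)+8wR/K\le\vh(P_-)+1+wR^{4/5}+8wR/K\le\vh(P_-)+10\epsilon^2R.
\]
For the chains above $d$, use $I=U^0\setminus U_*^0$. This set contains no $i\preceq d$ and satisfies $\zeta(I)\le0\le z(I)$, so the same argument applies with signs reversed. Together with the bound for $\{d\}$ from Lemma \ref{lem:couple}, we obtain
\begin{equation}\label{eq:var}
V^*\le\Vh+10\epsilon^2R,\qquad|v_d^*-\vh_d|\le1+R^{4/5}\le2\epsilon^2R.
\end{equation}

\textsl{Step 3: comparing the sums.} By the optimality of the four upper sets,
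\[
\Delta(U^1)-\Delta(U^0_*)\le\zeta(P^*)-z(P)\le\Delta(U_*^1)-\Delta(U^0).
\]
Each outer expression consists of $\Delta_d$, the sum of $\Delta$ over one of the two initial segments in each chain, and terms $\pm e_i$ from domains incomparable with $d$. Hence
\begin{equation}\label{eq:sum}
|\zeta(P^*)-z(P)|\le1+R^{2/5}+2w(1+K)R^{2/5}\le6wKR^{2/5}\le6\epsilon\sqrt R.
\end{equation}

\textsl{Step 4: comparing $p^*$ and $\widehat p$.} Let $\Rh=\vh_d+\Vh$, so that $\Rh\ge u$. Each number in the definition of $R$ is at most $u+\Rh+10\epsilon^2R$. Since $\epsilon\le1/5$, this gives $R\le4\Rh$. Equations \ref{eq:var} and \ref{eq:sum} now yield
\[
\sqrt{V^*}\le\Vh^{1/2}+7\epsilon\Rh^{1/2},\qquad\big|\sqrt{v_d^*}-\vh_d^{1/2}\big|\le3\epsilon\Rh^{1/2},\qquad|\zeta(P^*)|\ge|z(P)|-12\epsilon\Rh^{1/2}.
\]
Let $Y=(\vh_d^{1/2}Z+\Vh^{1/2}\chi_{2w})/\Rh^{1/2}$, and take probabilities over $(Z,\chi_{2w})$ only. Since $\Psi$ is nondecreasing in $V$,
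\[
p^*\le\Pr\big(|Y|\ge|z(P)|/\Rh^{1/2}-s\big)+\Pr\big(\epsilon(12+3|Z|+7\chi_{2w})>s\big).
\]
The densities of $Z$ and of $\chi_\nu$, $\nu\ge1$, are bounded by an absolute constant. One of the two coefficients in $Y$ is at least $1/\sqrt2$, so the density of $Y$ is also bounded by an absolute constant. The first term is therefore at most $\widehat p+Cs$. By Markov's inequality for the square, the second is at most $Cw\epsilon^2/s^2=Cs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $X_N=\sqrt n(\tilde y-\yb)$, $\beta_N=\sqrt nA\yb$, $H=\{h:h_d=0\}$ and $Q_N=\{h\in H:Ah\ge-\beta_N\}$. Use the inner product defined by $(n\Sh)^{-1}$. The restricted fit is $\yb+h_N/\sqrt n$, where $h_N$ is the projection of $X_N$ on $Q_N$. Write $X_N-h_N=Z_Nc_N+\rho_N$, where $\rho_N\in H$ and $c_N$ is the unit normal to $H$ with positive $d$th entry.

The projection of $c_N$ on the null space of $A_J$ has length $a$. Let $\omega_N$ be its direction, with $\omega_N=0$ if $a=0$. The restricted fit lies in that null space, so
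\[
S^A_d(\yb_d)=\langle\omega_N,X_N-h_N\rangle=aZ_N+\langle\omega_N,\rho_N\rangle,\qquad|\langle\omega_N,\rho_N\rangle|\le\sqrt{1-a^2}\,\|\rho_N\|.
\]

Take a subsequence attaining the upper limit in the theorem. Since $\delta<\infty$, we may refine it so that $\beta_N\to\beta\in(-\infty,\infty]^m$ and the family of active sets of the faces of $Q_N$ is constant. By Skorokhod's representation, assume that $(X_N,n\Sh)\to(X,\Sigma)$ almost surely. Let $Q=\{h\in H:Ah\ge-\beta\}$. Limits of points of $Q_N$ lie in $Q$, and by Hoffman's bound every point of $Q$ is such a limit. Hence $(h_N,Z_N,\rho_N)$ converges to the corresponding triple $(h,Z,\rho)$ for $X$, $\Sigma$ and $Q$. Moreover $Q$ contains a point $h^0$ with $\|h^0\|\le\delta$.

Suppose for the moment that $X\sim\mathcal N(h^0,\Sigma)$, which does not change null sets. Then $Z$ is standard normal and independent of $(h,\rho)$. Let $F$ be the face of $Q$ with $h$ in its relative interior, and let $r_F$ be the dimension of its normal cone within $H$. Given $h$, the vector $\rho$ has density proportional to $\exp\{-\|\rho\|^2/2+\langle\rho,h^0-h\rangle\}$ on that cone, and $\langle\rho,h^0-h\rangle\le0$ there. So, given $h$ and the direction of $\rho$, we have $\|\rho\|\in\mathcal R(r_F,1)$, or $\rho=0$ if $r_F=0$. This is the argument of Al Mohamad et al.\ (2020).

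We next show that the selected set stabilizes. For a set $J$, let $K_J$ be the cone of linear functionals on $H$ generated by the rows of $-A_J$. Suppose that $J$ is selected infinitely often. Its rows are then active at $h$, so $\dim K_J\le r_F$, and the functional $\langle\rho,\cdot\rangle$ lies in $K_J$. Almost surely this functional lies in none of the finitely many subspaces of dimension less than $r_F$ that are spanned by rows restricted to $H$. Hence $\dim K_J=r_F$, and the functional lies in the relative interior of $K_J$. Normal cones of distinct faces of a polyhedron have disjoint relative interiors. So $J$ is unique and is determined by the direction of $\rho$.

Thus, almost surely, $r=r_F$ eventually, and $a$ and $\omega_N$ converge to functions of the direction of $\rho$. Denote the limits by $a$ and $\omega$. Whether $a=0$ depends only on $J$, and in that case there is no rejection. The upper limit of the rejection indicators is therefore at most the indicator of
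\[
\mathcal E=\big\{a>0,\ |aZ+\langle\omega,\rho\rangle|\ge q_\alpha(a^2,1-a^2,r_F)\big\}.
\]
Conditioning on $h$ and the direction of $\rho$ shows that $\mathcal E$ has probability at most $\alpha$ under $\mathcal N(h^0,\Sigma)$. By the Neyman--Pearson lemma, its probability under $\mathcal N(0,\Sigma)$ is at most $\Phi(\Phi^{-1}(\alpha)+\delta)$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(i) Use the design in the proof of Theorem \ref{th:fail}, with $f=\lambda=1/2$, equal domain sizes and zero means. Then $a_k=\pm1$ and $\vh_i=v_i$. Let $d$ lie above $w$ mutually incomparable chains of length $p$. By Lemma \ref{lem:upper}, $P$ consists of $d$ and, in each chain, an initial segment that maximizes the partial sum of the $z_i$.

Let $N\to\infty$ and then $p\to\infty$, and pass to a diagonal sequence. By the central limit theorem and Donsker's theorem,
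\[
S_d(\yb_d)\ \overset{\mathcal L}{\longrightarrow}\ S^{(w)}=\frac{M_1+\dots+M_w}{\sqrt{\tau_1+\dots+\tau_w}},
\]
where the $(M_j,\tau_j)$ are independent copies of the maximum of Brownian motion on $[0,1]$ and its location. By L\'evy's formula, their joint density at $(b,t)$ is $be^{-b^2/2t}/(\pi\sqrt{t^3(1-t)})$. Hence $M_1/\sqrt{\tau_1}$ has the law of $\chi_2$. Since $\E M_1=\sqrt{2/\pi}$ and $\E\tau_1=1/2$, the law of large numbers gives $(S^{(w)})^2/w\to4/\pi$.

(ii) Use the same design, so that $\Sigma$ is a multiple of the identity. Let $c$ be the $d$th coordinate vector, and let $\Omega$ be a fine finite net of the unit sphere of $H$. Let $A$ describe the cone generated by the vectors $ac+\sqrt{1-a^2}\,\omega$, $\omega\in\Omega$, and take $\yb=c/n$. Then $Q_N$ is a multiple of the convex hull of $\Omega$ and shrinks to $\{0\}$. With probability tending to one the projection falls on a vertex. In that case $r=D-1$, and the null space of $A_J$ is spanned by the corresponding generator. The limit of the statistic is $aZ+\sqrt{1-a^2}\max_{\omega\in\Omega}\omega^\top\rho$, with $\rho$ standard normal in $H$ and independent of $Z$. As the net is refined, the maximum tends to $\|\rho\|$.
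\end{proof}

\begin{proof}[Proof of Theorem \ref{th:length}]
Write $c=c_{2w,\alpha}$, $M=M_\delta$ and $g=c\sqrt M$. Let $G(x)=z(P)$ for $x\in[0,1]$. By Lemma \ref{lem:upper}, $G$ is a difference of two maxima of affine functions. It is continuous, and $G'(x)=-\lambda\Nh(P)\le0$ except at finitely many points.

Since $a_k^2\le\lambda/\pi_k$, we have $\vh(P)\le\lambda\Nh(P)$. By Equation \ref{eq:q}, almost every $x\in\mathcal C_\alpha\cap[0,1]$ satisfies $G^2\le c^2\max(-G',u)$. As $g^2\ge c^2u$, the part of this set where $|G|>g$ has measure at most
\[
c^2\int_{|G|>g}\frac{-G'(x)}{G(x)^2}\,dx\le\frac{2c^2}g=\frac{2c}{\sqrt M}.
\]

It remains to bound the measure of $\{|G|\le g\}$. Let $x=\yb_d+\delta+t\le1$ with $t>0$, and consider the lower set $I=\{i:\yb_i\le\yb_d+\delta\}$. The upper set $U^1\setminus I$ omits $d$, so $G(x)\le z(U^1\cap I)$. Partition $I$ into at most $w$ chains. In each chain, take the largest partial sum of the variables $z_i+t\lambda N_i/2$, counted from the top and including the empty sum. Let $\Gamma$ be the total of these maxima. The set $U^1\cap I$ meets every chain in a top segment, and it contains all $i\in I$ with $i\succeq d$. Therefore
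\[
G(x)\le\Gamma-tM/2 .
\]

Using $e^s\le1+s+s^2$ for $|s|\le1$, we find for $i\in I$ that
\[
\E e^{tz_i/2}\le\exp\big\{\lambda N_i\big(t(\yb_i-x)/2+t^2/4\big)\big\}\le\exp(-\lambda N_it^2/4).
\]
So the exponential of $t/2$ times the partial sums along a chain is a supermartingale. By the maximal inequality, each of the maxima exceeds $b$ with probability at most $e^{-tb/2}$. Hence $\E\Gamma\le2w/t$. For $t\ge4g/M$ it follows that
\[
\Pr(G(x)\ge-g)\le\Pr(\Gamma\ge tM/4)\le\min\{1,\ 8w/(t^2M)\}.
\]
Integrating over $t$, the expected measure of $\{x\in[0,1]:x>\yb_d+\delta,\ G(x)\ge-g\}$ is at most $4g/M+6\sqrt{w/M}$. By symmetry, the same bound holds for $\{x\in[0,1]:x<\yb_d-\delta,\ G(x)\le g\}$. Adding these two bounds, $2\delta$ and $2c/\sqrt M$ gives the theorem.
\end{proof}

\end{document}
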